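\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\Pl}{\mathbb{PL}}
\newcommand{\tU}{\widetilde U}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\main}{main}
\DeclareMathOperator{\verge}{verge}
\DeclareMathOperator{\core}{core}
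\DeclareMathOperator{\Limb}{Limb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\title{Staircase orbits and Andr\'e--Neto supercharacters\\ via the Cayley map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a $p$-Sylow subgroup of a finite classical group of type $\fB_n$,
$\fC_n$ or $\fD_n$ in odd characteristic $p$. Guo, Jedlitschky and Dipper
classified the staircase orbits of $U$ on a monomial basis of $\C U$ and used
them to decompose the Andr\'e--Neto supercharacters. We give a short,
self-contained proof of these results for all three types at once. We show
that a staircase orbit is determined by the leading entries of the rows of a
matrix and by certain scalar products of these rows. The Cayley map reduces
this to filling in a symmetric or skew-symmetric matrix.
\end{abstract}

\section{Introduction}

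Kirillov's orbit method \cite{Kir} describes representations of a nilpotent
group by orbits on the dual of its Lie algebra. For the finite unitriangular
group $U_N(q)$, Andr\'e \cite{An} used it to construct his basic characters,
and Yan \cite{Yan} realised these by monomial orbit modules. They became the
model for the supercharacters of Diaconis and Isaacs \cite{DI}. Andr\'e and
Neto \cite{AN1,AN2} then defined supercharacters for the $p$-Sylow subgroups
$U\le U_N(q)$ of the finite orthogonal and symplectic groups, and related them
to restrictions from $U_N(q)$.

Extending Jedlitschky's thesis \cite{Jed} on type $\fD_n$, Guo, Jedlitschky
and Dipper \cite{GJD} constructed a monomial basis of $\C U$. They proved that
each orbit module is isomorphic to a staircase one, and that each staircase
orbit contains exactly one core character. Their main theorem, the last one in
\cite[Section~7]{GJD}, decomposes the module attached to an Andr\'e--Neto
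supercharacter into orbit modules indexed by cores. The sequel \cite{GJD2}
builds on these results.

The proof in \cite{GJD} finds a core by applying root subgroups in a carefully
chosen order, keeping track of the entries which each step disturbs.
Uniqueness comes from an injection of a pattern subgroup into a stabiliser.
The link with supercharacters relies on results of Andr\'e and Neto about
irreducible constituents and on a tensor product theorem of Yan. We know of no
other proof of the full theorem.

The purpose of this paper is to prove the theorem without any of these steps.
The group $U$ acts on the rows $A_i$ of a matrix $A$ by isometries, row $i$
being read modulo the first $i$ coordinates. Hence some of the scalar products
$\langle A_i,A_k\rangle$ are invariant. We show that they separate the
staircase orbits with given leading entries (\ref{witt}). Indeed, for
$u=(1-x)^{-1}(1+x)$ the equation $uA_i=B_i$ becomes
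\[
x(A_i+B_i)=B_i-A_i.
\]
This prescribes some entries of a symmetric or skew-symmetric matrix, and the
prescription is consistent exactly when the scalar products agree. The scalar
products are triangular in the entries at core positions, so existence and
uniqueness of cores follow together (\ref{classify}). One matrix coefficient
then identifies the elementary characters (\ref{elementary}), and the main
theorem follows (\ref{main}). Only linear algebra, Maschke's theorem and the
definition of an induced module are used.

The terminology and the results \ref{monomial}, \ref{stair}, \ref{classify}
and \ref{main} are those of \cite{Jed,GJD}. Sections 3 and 4 shorten their
arguments but keep their ideas. Proposition \ref{elementary} goes back to
\cite[Section~3]{AN2}. The Cayley map and the displayed identity are classical
\cite{Cay}, and the map has been used to construct supercharacter theories for
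$U$ in \cite{AFN,Andrews,Pan}. Theorem \ref{witt} is an analogue for $U$ of
Witt's extension theorem; for other versions of that theorem involving flags,
see Huang \cite{Hua}. The contribution here is the description of staircase
orbits by scalar products and the proof to which it leads.

\section{The groups $U$ and the Cayley map}

Let $q$ be a power of an odd prime $p$. Put $N=2n+1$ in type $\fB_n$ and $N=2n$
in types $\fC_n,\fD_n$, and write $\bar i=N+1-i$. Let $\epsilon=-1$ in type
$\fC_n$ and $\epsilon=1$ otherwise. On the column space $E=\F_q^N$, with basis
$e_1,\dots,e_N$, consider the form
\[
\langle v,w\rangle=\sum_{s\le n}v_sw_{\bar s}+\epsilon\sum_{s>n}v_sw_{\bar s}.
\]
If $E_r$ is the span of $e_1,\dots,e_r$, then
$\langle w,v\rangle=\epsilon\langle v,w\rangle$ and $E_r^\perp=E_{N-r}$.

\begin{Notation}
Let $\tU=U_N(q)$ be the group of upper unitriangular matrices and $U$ the
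subgroup of isometries in $\tU$. Let $\fu$ be the space of strictly upper
triangular matrices $x$ with $\langle xv,w\rangle+\langle v,xw\rangle=0$ for
all $v,w\in E$. Set
\[
P=\{(i,j)\mid i<j<\bar i\}\ \text{ in types }\fB_n,\fD_n,\qquad
P=\{(i,j)\mid i<j\le\bar i\}\ \text{ in type }\fC_n.
\]
We write $e_{ij}$ for the matrix units, $V$ for the space of matrices supported
on $P$, and $\pi$ for the projection onto $V$ which erases all other entries.
\hfill$\square$
\end{Notation}

\begin{Lemma}\label{gram}
Choose $f_r\in E_r\setminus E_{r-1}$ for $1\le r\le N$. The formula
$m_{rs}=\langle xf_r,f_s\rangle$ defines a bijection $x\mapsto m$ from $\fu$
onto the space of matrices satisfying
\begin{equation}\label{shape}
m_{sr}=-\epsilon\,m_{rs}\ \text{ for all }r,s,\qquad
m_{rs}=0\ \text{ for }s\le\bar r.
\end{equation}
The entries $m_{b\bar a}$ with $(a,b)\in P$ are free coordinates on this space.
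\end{Lemma}

\begin{proof}
As the form is nondegenerate, $x\mapsto m$ is a bijection on the set of all
$N\times N$ matrices. The first condition says that
$\langle xf_r,f_s\rangle+\langle f_r,xf_s\rangle=0$, and the second that
$xf_r\in E_{\bar r}^\perp=E_{r-1}$. The free entries are the $m_{rs}$ with
$\bar s<r<s$, or with $\bar s<r\le s$ if $\epsilon=-1$. This means that
$(\bar s,r)\in P$.
\end{proof}

\begin{Lemma}\label{cayley}
The \textbf{Cayley map} $c(x)=(1-x)^{-1}(1+x)$ is a bijection from $\fu$ to $U$,
and $\pi$ restricts to a bijection from $U$ to $V$.
\end{Lemma}

\begin{proof}
The map $c$ takes the strictly upper triangular matrices bijectively to $\tU$,
with inverse $u\mapsto(u-1)(u+1)^{-1}$. Since $c(x)$ sends $(1-x)v$ to $(1+x)v$
and
\[
\langle(1+x)v,(1+x)w\rangle-\langle(1-x)v,(1-x)w\rangle
=2\big(\langle xv,w\rangle+\langle v,xw\rangle\big),
\]
we have $c(x)\in U$ if and only if $x\in\fu$.

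By \ref{gram} with $f_r=e_r$, the $x_{ab}$ with $(a,b)\in P$ are free
coordinates on $\fu$. Every other entry of $x$ is zero or, up to sign, a
coordinate at the same distance from the diagonal. As
$c(x)=1+2x+2x^2+\cdots$, the entry $c(x)_{ab}$ is $2x_{ab}$ plus a polynomial
in coordinates nearer to the diagonal. Hence $\pi\circ c:\fu\to V$ is bijective.
\end{proof}

\begin{Remark}\label{pattern}
Root subgroups are needed only to match two formulations in \cite{GJD}. For
$(a,b)\in P$ let $y\in\fu$ satisfy $\pi(y)=e_{ab}$. The root subgroup $X_{ab}$
consists of the elements $x_{ab}(t)=c(ty/2)=1+ty+t^2y^2/2$, $t\in\F_q$, and
$\pi(x_{ab}(t))=te_{ab}$. For $J\subseteq P$ let $U_J$ be generated by the
$X_{ab}$ with $(a,b)\in J$. In a product $\prod_J x_{ab}(t_{ab})$, taken in a
fixed order, the entry at $(a,b)\in J$ is $t_{ab}$ plus a polynomial in
parameters nearer to the diagonal. So $|U_J|\ge q^{|J|}$, and a subgroup of
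order $q^{|J|}$ which contains these $X_{ab}$ equals $U_J$.\hfill$\square$
\end{Remark}

\section{A monomial basis of $\C U$}

We realise the basis of \cite{GJD} by functions on $\tU$. The group acts on
such functions from the right by $(\phi g)(u)=\phi(ug^{-1})$. Fix a nontrivial
character $\theta$ of $(\F_q,+)$.

\begin{Defn}\label{dot}
For $A\in V$ let $A_i\in E$ be the $i$-th row of $A$, written as a column.
Define
\[
[A](u)=\theta\Big(-\sum_{i,j}A_{ij}u_{ij}\Big)
=\prod_i\theta\big(-(uA_i)_i\big)\qquad(u\in\tU),
\]
and let $\hat V=\{[A]\mid A\in V\}$. Its elements are called
\textbf{characters}, as they come from characters of $(V,+)$. For $g\in\tU$ put
$[A].g=[B]$, where $B=\pi(Ag^{-t})$ is the unique element of $V$ with
\[
B_i\equiv g^{-1}A_i\pmod{E_i}\quad\text{for all }i.
\]
The orbits of $[A]$ under $U$ and $\tU$ for this action are denoted by $\cO_A$
and $\widetilde\cO_A$.\hfill$\square$
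\end{Defn}

If $v'$ arises from $v\in E$ by erasing the first $i$ coordinates, then
\begin{equation}\label{erase}
(uv)_i=(uv')_i+v_i\qquad\text{for all }u\in\tU.
\end{equation}

\begin{Theorem}\label{monomial}
The set $\hat V$ is linearly independent, and $\tU$ acts monomially on it by
\[
[A]g=[A](g^{-1})\cdot\big([A].g\big).
\]
The map $\phi\mapsto\sum_{u\in U}\phi(u)u$ is an isomorphism $\C\hat V\to\C U$
of right $\C U$-modules.
\end{Theorem}

\begin{proof}
The formula is \eqref{erase} applied to the vectors $g^{-1}A_i$. Under the
bijection $\pi:U\to V$, the restrictions of the $[A]$ to $U$ become the distinct
characters of $(V,+)$. They therefore form a basis of the functions on $U$.
\end{proof}

In particular $\C U$ is the direct sum of the \textbf{orbit modules}
$\C\cO_A=[A]\C U$.

\section{Reduction to staircase orbits}

A unitriangular matrix preserves the position and the value of the last nonzero
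coordinate of a vector. This gives the first invariants of an orbit.

\begin{Defn}
For $A\in V$ let $I=\{i\mid A_i\ne0\}$. For $i\in I$ let $j(i)$ be the column of
the last nonzero entry in row $i$. The positions $(i,j(i))$ are the \textbf{main
conditions} and form the set $\main(A)$. Put
\[
\verge(A)=\sum_{i\in I}A_{i,j(i)}e_{i,j(i)},\qquad
\cV(A)=\{[B]\in\hat V\mid\verge(B)=\verge(A)\}.
\]
We call $[A]$ a \textbf{verge} if $A=\verge(A)$. We call $[A]$ and its orbits
\textbf{staircase} if the $j(i)$ are pairwise distinct.\hfill$\square$
\end{Defn}

\begin{Lemma}\label{bigorbit}
The set $\cV(A)$ is $\tU$-stable. If $[A]$ is staircase, then
$\cV(A)=\widetilde\cO_A$.
\end{Lemma}

\begin{proof}
Stability was observed above. Let $[A]$ be staircase and $[B]\in\cV(A)$. For each
$i\in I$, replace column $j(i)$ of the identity matrix by $B_i/A_{i,j(i)}$. The
result is an element $g\in\tU$ with $[\verge(A)].g^{-1}=[B]$.
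\end{proof}

\begin{Theorem}\label{stair}
Every orbit module $\C\cO_A$ is isomorphic to the module of a staircase orbit.
\end{Theorem}

\begin{proof}
Suppose that $j(i)=j(k)=j$ with $i<k$. Put $\lambda=A_{kj}/A_{ij}$ and
$y=1-\lambda e_{ik}\in\tU$. Let $v$ be $A_i$ with its first $k$ coordinates
erased, and let $B\in V$ arise from $A$ by replacing $A_k$ with $A_k-\lambda v$.
By \eqref{erase},
\[
[A](yu)=[A](u)\,\theta\big(\lambda(uA_i)_k\big)=\theta(\lambda A_{ik})\,[B](u).
\]
Left translation by $y$ is invertible and commutes with the right action, so
$\C\cO_A\cong\C\cO_B$. The sum $\sum_{r\in I}j(r)$ is smaller for $B$ than for
$A$, and we conclude by induction.
\end{proof}

\section{Cores and scalar products}

Throughout this section and the next, $[A]$ is staircase. We recall the core of
$A$ and show that its positions, apart from the main conditions, index scalar
products of rows.

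\begin{Defn}
If $(i,j)$ is a main condition with $\bar j<j$, then $(i,\bar j)$ is a
\textbf{minor condition}. A position $(i,t)\in P$ with $i\in I$ is a
\textbf{supplementary condition} if column $t$ contains a minor condition and
$t<\min(j(i),\ol{j(i)})$. The set $\core(A)$ consists of the main and the
supplementary conditions and, in types $\fB_n,\fD_n$, the minor conditions.

The \textbf{places} are the positions $(i,t)\notin\core(A)$ with $i\in I$ and
$i<t<j(i)$. They form the set $\Pl(A)$. A character $[B]\in\cV(A)$ is a
\textbf{core character} if $B$ is supported on $\core(A)$, that is, if $B$
vanishes on all places.\hfill$\square$
\end{Defn}

\begin{Defn}\label{linked}
A pair $(i,k)\in I\times I$ is \textbf{linked} if
\[
\ol{j(i)}<j(k)<\bar i\qquad\text{and}\qquad\ol{j(k)}<j(i)<\bar k.
\]
Let $L$ be the set of linked pairs with $j(i)\le j(k)$, omitting the pairs
$(i,i)$ in type $\fC_n$. For $[B]\in\cV(A)$ put
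\[
Q(B)=\big(\langle B_i,B_k\rangle\big)_{(i,k)\in L}\in\F_q^L.
\]
Since the form is symmetric or alternating, $Q(B)$ determines
$\langle B_i,B_k\rangle$ for every linked pair.\hfill$\square$
\end{Defn}

\begin{Lemma}\label{index}
The map $(i,k)\mapsto(i,\ol{j(k)})$ is a bijection from $L$ to
$\core(A)\setminus\main(A)$.
\end{Lemma}

\begin{proof}
Let $i,k\in I$ and $t=\ol{j(k)}$; note that $t$ determines $k$. The pair $(i,k)$
is linked with $j(i)\le j(k)$ if and only if
\[
i<t<j(i)\le\bar t.
\]
Indeed, the remaining inequality $j(i)<\bar k$ is the same as $i<t$ when $i=k$,
and follows from $j(i)<j(k)\le\bar k$ when $i\ne k$. For $i=k$ in types
$\fB_n,\fD_n$, the displayed condition says that $(i,t)$ is minor. For $i\ne k$
it says that $i<t<\min(j(i),\ol{j(i)})$. This forces $(k,t)$ to be minor, and so
says that $(i,t)$ is supplementary.
\end{proof}

\begin{Prop}\label{coordinates}
The map $[B]\mapsto\big(B|_{\Pl(A)},\,Q(B)\big)$ is a bijection from $\cV(A)$ to
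$\F_q^{\Pl(A)}\times\F_q^L$.
\end{Prop}

\begin{proof}
An element $[B]\in\cV(A)$ is given by arbitrary entries on $\Pl(A)$ and on
$\core(A)\setminus\main(A)$. For $(i,k)\in L$ and $t=\ol{j(k)}$ we have
\[
\langle B_i,B_k\rangle=\sum_{s=t}^{j(i)}\pm B_{is}B_{k\bar s}
=\nu A_{k,j(k)}\,B_{it}+(\text{terms in entries to the right of column }t).
\]
Here $\nu=1$ if $i\ne k$. If $i=k$, the form is symmetric and the summand
$s=\bar t$ repeats the summand $s=t$, so $\nu=2$. In both cases the coefficient
of $B_{it}$ is a nonzero constant. Prescribe $Q(B)$ and the entries on the
places, and go through the columns from right to left. By \ref{index}, each
remaining entry is determined by exactly one of these equations.
\end{proof}

\section{Classification by scalar products}

We now show that the $U$-orbits in $\cV(A)$ are the fibres of $Q$. This is the
central step of the paper.

\begin{Theorem}\label{witt}
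Let $[A]$ be staircase and $[B]\in\cV(A)$. Then $[B]\in\cO_A$ if and only if
$Q(B)=Q(A)$.
\end{Theorem}

\begin{proof}
By \ref{cayley} and \ref{dot}, we have $[B]\in\cO_A$ if and only if some $x\in\fu$
satisfies $B_i\equiv c(x)A_i\pmod{E_i}$ for all $i\in I$. Since $(1-x)E_i=E_i$,
this congruence is equivalent to
\[
x(A_i+B_i)\equiv B_i-A_i\pmod{E_i}.
\]
Put $f_{j(i)}=A_i+B_i$ and $d_i=B_i-A_i$ for $i\in I$, and $f_r=e_r$ for all other
$r$. As $A$ and $B$ have the same verge and $p$ is odd, we have
$f_r\in E_r\setminus E_{r-1}$ for all $r$, and $d_i\in E_{j(i)-1}$. Let $m$ be the
matrix attached to $x$ in \ref{gram}.

The space $E_i$ is the orthogonal complement of the $f_s$ with $s<\bar i$. So the
$i$-th congruence says that $m_{j(i),s}=\langle d_i,f_s\rangle$ for $s<\bar i$.
Both sides vanish for $s\le\ol{j(i)}$. It remains to find a matrix $m$ which
satisfies \eqref{shape} and
\begin{equation}\label{prescribed}
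m_{j(i),s}=\langle d_i,f_s\rangle\qquad
\text{for }i\in I\text{ and }\ol{j(i)}<s<\bar i.
\end{equation}
These equations prescribe pairwise distinct entries, none of them in the region
$s\le\bar r$ of \eqref{shape}. Hence $m$ exists if and only if
$m_{rs}+\epsilon m_{sr}=0$ holds whenever both $m_{rs}$ and $m_{sr}$ are
prescribed, the case $r=s$ included. By \ref{linked}, this happens exactly for
$(r,s)=(j(i),j(k))$ with $(i,k)$ linked. For such a pair the prescribed values
give
\begin{align*}
m_{rs}+\epsilon m_{sr}
&=\langle B_i-A_i,\,A_k+B_k\rangle+\langle A_i+B_i,\,B_k-A_k\rangle\\
&=2\big(\langle B_i,B_k\rangle-\langle A_i,A_k\rangle\big).\qedhere
\end{align*}
\end{proof}

The orbit size is also expressed in \cite{GJD} through the following set.

\begin{Defn}
The \textbf{leg} and the \textbf{arm} of a main condition $(i,j)$ are
\[
\{(a,j)\in P\mid a>i\}\qquad\text{and}\qquad\{(\bar j,b)\in P\mid b<\bar i\}.
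\]
Let $\Limb(A)$ be the union of all legs and arms, and $J(A)=P\setminus\Limb(A)$.
We call $[A]$ \textbf{main separated} if $\Limb(A)\cap\main(A)=\emptyset$.
\hfill$\square$
\end{Defn}

\begin{Theorem}\label{classify}
Let $[A]$ be staircase. For each map $\Lambda:\Pl(A)\to\F_q$ there is exactly one
$[B]\in\cO_A$ with $B|_{\Pl(A)}=\Lambda$. In particular $\cO_A$ contains exactly
one core character. Moreover
\[
|\cO_A|=q^{|\Pl(A)|}=q^{|\Limb(A)|}=[U:U_{J(A)}].
\]
\end{Theorem}

\begin{proof}
Everything except the last two equalities is immediate from \ref{coordinates}
and \ref{witt}. All four numbers thus depend only on $\main(A)$, and we may assume
that $[A]$ is a verge. Take $B=A$ in the proof of \ref{witt}. Then $d_i=0$, each
$f_r$ is a multiple of $e_r$, and $m_{b\bar a}$ is a nonzero multiple of $x_{ab}$.
For $(a,b)\in P$, the entry $m_{b\bar a}$ occurs in \eqref{prescribed} exactly when
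$(a,b)$ is on a leg, and $m_{\bar ab}$ occurs exactly when $(a,b)$ is on an arm. So
$c(x)$ fixes $[A]$ under the dot action if and only if $x$ vanishes on $\Limb(A)$.
The stabiliser therefore has order $q^{|J(A)|}$, and it equals $U_{J(A)}$ by
\ref{pattern}.
\end{proof}

\begin{Example}
In type $\fD_4$ let $A=\alpha e_{16}+\beta e_{25}$ with $\alpha\beta\ne0$. The
scalar products attached to $L$ are
\begin{gather*}
\langle B_1,B_1\rangle=2(\alpha B_{13}+B_{14}B_{15}),\qquad
\langle B_2,B_2\rangle=2\beta B_{24},\\
\langle B_2,B_1\rangle=\alpha B_{23}+B_{24}B_{15}+\beta B_{14}.
\end{gather*}
They correspond to the minor conditions $(1,3)$, $(2,4)$ and the supplementary
condition $(2,3)$. The places are $(1,2)$, $(1,4)$, $(1,5)$, and $\cV(A)$ splits
into $q^3$ orbits of size $q^3$.\hfill$\square$
\end{Example}

\section{Decomposition of Andr\'e--Neto supercharacters}

It remains to find the supercharacters in the modules $\C\cV(A)$. We begin with a
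single row.

\begin{Defn}[{\cite[Section~2]{AN2}}]\label{elemdef}
For $(i,j)\in P$ put $h=\min(j-1,n)$ and
\[
\varrho_{ij}=\{(i,k)\mid i<k\le h\}\cup\{(\bar j,l)\mid\bar j<l\le N-h\}\subseteq P.
\]
Let $U_{ij}$ consist of the $u\in U$ which vanish on $\varrho_{ij}$. For
$\alpha\in\F_q^*$ put $\chi^{i,j}_\alpha(u)=\theta(\alpha u_{ij})$ for $u\in U_{ij}$.
The \textbf{elementary character} is
$\xi^{i,j}_\alpha=\Ind_{U_{ij}}^U\chi^{i,j}_\alpha$.\hfill$\square$
\end{Defn}

The next proof shows in passing that $U_{ij}$ is a group and that
$\chi^{i,j}_\alpha$ is a linear character. By \ref{cayley} the index of $U_{ij}$ is
$q^{|\varrho_{ij}|}$. Hence $U_{ij}=U_{P\setminus\varrho_{ij}}$ by \ref{pattern},
which is the description used in \cite{GJD}. (The bound on $l$ is printed there as
$n$. In type $\fB_n$ it must be $n+1$, as in \cite{AN2} and as the degree formula
in \cite{GJD} requires.)

\begin{Prop}\label{elementary}
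The character $\xi^{i,j}_\alpha$ is afforded by a $\C U$-submodule of
$\C\cV(\alpha e_{ij})$. If $j\ne\bar i$, this submodule is the whole module.
\end{Prop}

\begin{proof}
For $v\in\alpha e_j+E_{j-1}$ let $[v]$ be the element of $\cV(\alpha e_{ij})$ whose
$i$-th row is congruent to $v$ modulo $E_i$. Give $\C\hat V$ the Hermitian product
$(\ ,\ )$ for which $\hat V$ is orthonormal. It is $U$-invariant by
\ref{monomial}. Put
\[
T=\alpha e_j+\operatorname{span}(e_{i+1},\dots,e_h),\qquad w=\sum_{v\in T}[v].
\]
For $g\in U$ we have $wg^{-1}=\sum_{v\in T}\theta(-(gv)_i)\,[gv]$. If
$ge_j\not\equiv e_j\pmod{E_h}$, then no $[gv]$ occurs in $w$, and $(wg^{-1},w)=0$.
Otherwise $g$ permutes the summands of $w$, and
\[
(wg^{-1},w)=\sum_{v\in T}\theta\big(-(gv)_i\big)=
\begin{cases}
|T|\,\theta(-\alpha g_{ij})&\text{if }g_{ik}=0\text{ for }i<k\le h,\\
0&\text{otherwise.}
\end{cases}
\]
The condition $ge_j\equiv e_j\pmod{E_h}$ is equivalent to $g^{-1}e_j-e_j\in E_h$,
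that is, to
\[
0=\langle g^{-1}e_j-e_j,e_l\rangle=\langle e_j,(g-1)e_l\rangle
=\pm(g-1)_{\bar jl}\qquad\text{for }l\le N-h.
\]
Thus $wg^{-1}=\theta(-\alpha g_{ij})w$ for $g\in U_{ij}$, while $wg^{-1}$ is
orthogonal to $w$ for $g\notin U_{ij}$. So $U_{ij}$ is the stabiliser of the line
$\C w$ and acts on it by $\chi^{i,j}_\alpha$, and the distinct translates of this
line are pairwise orthogonal. Hence $w\C U$ affords $\xi^{i,j}_\alpha$.

If $j\ne\bar i$, the two parts of $\varrho_{ij}$ are disjoint and have sizes $h-i$
and $j-1-h$. Then $\dim w\C U=q^{j-i-1}=|\cV(\alpha e_{ij})|$.
\end{proof}

\begin{Defn}
A set $\cD$ of positions above the diagonal is \textbf{basic} if it is stable under
$(i,j)\mapsto(\bar j,\bar i)$ and meets each row and each column at most once. For a
map $\Phi:\cD\cap P\to\F_q^*$, the \textbf{Andr\'e--Neto supercharacter} is
\[
\xi_{\cD,\Phi}=\prod_{(i,j)\in\cD\cap P}\xi^{i,j}_{\Phi(i,j)}.\tag*{$\square$}
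\]
\end{Defn}

We can now prove the main theorem of \cite{GJD}.

\begin{Theorem}\label{main}
Let $\cD$ be basic, let $\Phi:\cD\cap P\to\F_q^*$, and put
$A=\sum_{(i,j)\in\cD\cap P}\Phi(i,j)e_{ij}$.
\begin{itemize}
\item[1)] The character $[A]$ is a main separated staircase verge, and
$\widetilde\cO_A=\cV(A)$.
\item[2)] The supercharacter $\xi_{\cD,\Phi}$ is afforded by a direct summand of
$\Res^{\tU}_U\C\widetilde\cO_A$. If $j\ne\bar i$ for all $(i,j)\in\cD\cap P$, it is
afforded by the whole module.
\item[3)] The orbit $\widetilde\cO_A$ is the disjoint union of the $U$-orbits
$\cO_B$, where $[B]$ runs through the core characters with $\verge(B)=A$. These are
all main separated, and
\[
\Res^{\tU}_U\C\widetilde\cO_A=\C\cV(A)
=\bigoplus_{\substack{[B]\text{ core}\\ \verge(B)=A}}\C\cO_B.
\]
\end{itemize}
\end{Theorem}

\begin{proof}
1) Since $\cD$ meets each row and each column at most once, $[A]$ is a staircase
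verge with $\main(A)=\cD\cap P$, and no leg contains a main condition. The arm of
$(i,j)\in\main(A)$ lies in the same row as $(\bar j,\bar i)\in\cD$ and strictly to
its left, so it contains no main condition either. Finally
$\widetilde\cO_A=\cV(A)$ by \ref{bigorbit}.

2) Pointwise multiplication of functions commutes with right translation. By
\ref{dot}, each $[B]$ is the product of the functions attached to its rows. So
multiplication is a $\tU$-linear map
\[
\bigotimes_{(i,j)\in\cD\cap P}\C\cV\big(\Phi(i,j)e_{ij}\big)
\longrightarrow\C\cV(A)
\]
which is bijective on the monomial bases. Now apply \ref{elementary} to each factor
and use Maschke's theorem.

3) By \ref{classify}, each $U$-orbit in $\cV(A)$ contains exactly one core
character. Being main separated depends only on the main conditions, which are the
same throughout $\cV(A)$.
\end{proof}

\end{document}
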